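\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\G}{\mathcal G}
\newcommand{\RR}{\mathcal R}
\newcommand{\eps}{\epsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\wh}{\widehat}

\begin{document}

\title{A short proof of axi-symmetrization near a point vortex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Ionescu and Jia that a point vortex is an asymptotically stable solution of the 2D Euler equation under small, compactly supported, Gevrey-2 perturbations. The class of data and all the decay rates are those of the original. No imbalanced weights are used. Instead we couple an $L^2$ estimate for the vorticity to an $H^{-1}$ estimate, with one explicit weight that depends only on time and on the size of the frequency.
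\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A concentrated vortex in a two dimensional ideal fluid winds the surrounding vorticity into a spiral. As the spiral tightens, its angular dependence disappears in the weak sense and the velocity becomes circular. This process, called axi-symmetrization, is a form of the inviscid damping that goes back to Kelvin and Orr. It was established for the linearized flow around decreasing vortices by Bedrossian, Coti Zelati and Vicol \cite{BCV}, and for the nonlinear flow around a point vortex by Ionescu and Jia \cite{IJ2}. This paper gives a simpler proof of the nonlinear result.

\subsection{Nonlinear asymptotic stability}
Consider a vorticity field $\kappa\delta_{P(t)}+\omega$, where $\kappa\neq0$, $P(0)=0$, and $\omega$ vanishes near $P(t)$. The Euler equation becomes
\begin{equation}\label{euler}
\partial_t\omega+\Big(u+\frac{\kappa}{2\pi}\frac{(x-P)^\perp}{|x-P|^2}\Big)\cdot\nabla\omega=0,\qquad P'=u(t,P),
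\end{equation}
where $x^\perp=(-x_2,x_1)$, $u=\nabla^\perp\psi$ and $\psi=\frac1{2\pi}\log|\cdot|*\omega$. The circulation $c_0=\int\omega\,dx$ is conserved.

\begin{theorem}[Ionescu--Jia]\label{thm1}
Let $\kappa\ne0$, $\lambda_0>0$ and $M>1$. Suppose that $\omega_0$ is supported in $\{1/M\le|x|\le M\}$ and that $\int_{\R^2} e^{\lambda_0(1+|\xi|^2)^{1/4}}|\wh{\omega_0}|^2\,d\xi\le\eps^2$, with $\eps\le\eps(\kappa,M,\lambda_0)$ small. Then \eqref{euler} has a unique smooth global solution, and $P(t)\notin\operatorname{supp}\omega(t)$ for all $t\geq0$. There are $P_\infty\in\R^2$ and $c=c(\kappa,M,\lambda_0)>0$ such that $|P(t)-P_\infty|\lesssim\eps e^{-c\sqrt t}$, and $\omega(t)$ converges weakly to a Gevrey-2 function that is radial about $P_\infty$.
\end{theorem}

\subsection{Earlier work on nonlinear inviscid damping}
The basic result is the stability of the Couette flow, due to Bedrossian and Masmoudi \cite{BM}. Ionescu and Jia \cite{IJ1} treated the channel and reached the Gevrey-2 class, below which Deng and Masmoudi \cite{DM} found instability. The method has been extended to monotone shear flows \cite{IJ3,MZ}, to inhomogeneous fluids \cite{BBCD,CWZZ}, and recently to perturbations that reach the boundary \cite{HIZ}. A different damping mechanism, which needs no derivatives but an unbounded shear, is studied in \cite{GL}.

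The method of \cite{BM} rests on \emph{imbalanced} weights, which are defined recursively between consecutive critical times and distinguish resonant from non-resonant modes. The proof in \cite{IJ2} uses three families of such weights, mollified in frequency, together with a series of bilinear estimates imported from \cite{IJ1}. We do not know of another proof of Theorem \ref{thm1}.

\subsection{Polar coordinates and the precise result}
Write $x=P(t)+r(\cos\theta,\sin\theta)$ and regard $\omega$, $\psi$, $u_r=-\partial_\theta\psi/r$ and $u_\theta=\partial_r\psi$ as functions of $(t,\theta,r)$. Angular averages are denoted by $\av\cdot$. For functions on $\T\times\R$ or on $\R$, extended by zero to $r\le0$, let
\[
\|f\|_{\G^\beta}=\big\|e^{\beta(1+k^2+\xi^2)^{1/4}}\wh f(k,\xi)\big\|_{L^2(\Z\times\R)}.
\]
The \emph{profile} of a solution is
\[
\omega^\sharp(t,\theta,r)=\omega\Big(t,\theta+\frac{\kappa t}{2\pi r^2}+\Phi(t,r),r\Big),\qquad \Phi(t,r)=\int_0^t\frac{\av{u_\theta}(s,r)}r\,ds.
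\]

\begin{theorem}[Ionescu--Jia]\label{thm2}
Let $\beta_0,\vartheta_0\in(0,1/8]$ and $\kappa>0$, and put $\RR=[\vartheta_0/2,2/\vartheta_0]$. There are $\overline\eps,\beta_1>0$, depending only on $\beta_0,\vartheta_0,\kappa$, such that the following holds whenever $\operatorname{supp}\omega_0\subseteq\T\times[\vartheta_0,1/\vartheta_0]$ and $\|\omega_0\|_{\G^{\beta_0}}=\eps\le\overline\eps$.

(i) There is a unique smooth global solution. It is supported in $\T\times\RR$, and $|P(t)|<\vartheta_0/100$. Moreover $\omega^\sharp\in C([0,\infty);\G^{\beta_1})$, and $\omega\in C([0,T];\G^{\beta_1/\sqrt{1+T}})$ for every $T$.

(ii) There are $\omega^\sharp_\infty\in\G^{\beta_1}$, supported in $\T\times\RR$, and $P_\infty$ with $|P_\infty|\le\vartheta_0/100$, such that
\[
\|\omega^\sharp(t)-\omega^\sharp_\infty\|_{\G^{\beta_1}}\lesssim\eps(1+t)^{-1},\qquad |P(t)-P_\infty|\lesssim\eps e^{-\beta_1\sqrt t}.
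\]

(iii) There is $u_\infty\in\G^{\beta_1}(\R)$ with $\partial_r(ru_\infty)=r\av{\omega^\sharp_\infty}$, equal to $0$ for $r\le\vartheta_0/2$ and to $c_0/(2\pi r)$ for $r\ge2/\vartheta_0$, such that
\[
\|\av{u_\theta}(t)-u_\infty\|_{\G^{\beta_1}}+\|u_r(t)\|_{L^\infty}\lesssim\eps(1+t)^{-2},\qquad \|u_\theta(t)-\av{u_\theta}(t)\|_{L^\infty}\lesssim\eps(1+t)^{-1}.
\]
\end{theorem}

\begin{remark}\label{rem}
This is the main theorem of \cite{IJ2} (Theorem 1.2 of arXiv:1904.09170), with two slips in the statement corrected. In (iii) we have restored the angular average of $\omega^\sharp_\infty$ and the factor $1/r$. In (i) the fixed radius $\beta_1$ is attributed there to $\omega$ itself, but it can hold only for the profile. Shearing turns an angular frequency $k$ into a radial frequency of size $kt$, and we show in \S\ref{radius} that $\omega$ does not in general keep a fixed radius.
\end{remark}

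\subsection{Main ideas of the proof}
We take from \cite{BM,IJ1,IJ2} the nonlinear change of variables, the use of a decreasing Gevrey weight to produce a dissipation term, and the commutator estimate for transport. The simplifications are the following.

\subsubsection{Two energies in place of imbalanced weights}
In the sheared variables, the physical size of a frequency $\zeta=(k,\xi)$ is $D\approx|k|+|\xi-kt|$. Up to a Jacobian, we estimate both the vorticity $F$ and $tD^{-1}F$, which is $t$ times the velocity. The second quantity controls the reaction term in the equation for the first, at the cost of a factor $|\zeta|/(tD)\lesssim1/t+|k|/D$. In the equation for the second, the Poisson bracket costs only
\[
\frac{|k\xi_1-k_1\xi|}{DD_1}\lesssim\frac{|k|}D+\frac{|k_1|}{D_1}.
\]
So all the couplings are bounded by the Orr rate $|k|/D\approx(1+|t-\xi/k|)^{-1}$, which is also the growth rate of the linear problem. The large factors $\xi/k^2$, which the imbalanced weights are designed to absorb, never appear.

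\subsubsection{One weight}
The Orr rate is bounded in terms of the distance from $t$ to the set of all critical times, and this distance does not involve $k$. Integrating the bound in time gives the weight. Its regularity in the frequency follows from scaling.

\subsubsection{The stream function and the vortex}
In divergence form, the elliptic equation is a small perturbation of one with an explicit Green function. This removes the elliptic commutators and the separate weight for the coordinates. The motion of the vortex only changes the Green function of the modes $k=\pm1$, and needs no separate estimate in the bootstrap.

Some of these ideas have relatives in earlier work. Negative powers of $D$ are used to symmetrize the Boussinesq system in \cite{BBCD}, alongside imbalanced weights. Another multiplier for echo cascades, in the viscous problem, is constructed in \cite{WZ}. Fourier bounds for localized Green functions are used in \cite{J,IJ3}.

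\subsection{Organization}
Section \ref{sec2} sets up the equations and states the bootstrap proposition, and Section \ref{sec3} deduces the theorems from it. Sections \ref{sec4} and \ref{sec5} prove the proposition, and Section \ref{sec6} proves the properties of the weight. The only results we quote are the classical facts (G1), (G2) and (L) of Section \ref{sec3}.

\section{Renormalization, the energy, and the main proposition}\label{sec2}

From now on we translate time so that \emph{the datum is given at $t=1$}. In this section $\omega$ is a smooth solution on $[1,T]$, supported in $\T\times\RR$, and the conserved quantity $\|\omega\|_{L^\infty}$ is small.

\subsection{The change of variables}
In the frame of the vortex define
\[
\psi^*=\psi-\av\psi-x\cdot\nabla\psi(t,0),\qquad \Omega(t,r)=\frac{\kappa}{2\pi r^2}+\frac{\av{u_\theta}}r=\frac1{r^2}\Big(\frac\kappa{2\pi}+\int_0^r\av\omega\rho\,d\rho\Big).
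\]
Since $P'=\nabla^\perp\psi(t,0)$, equation \eqref{euler} reads
\begin{equation}\label{polar}
\partial_t\omega+\Omega\,\partial_\theta\omega=r^{-1}(\partial_\theta\psi^*\partial_r\omega-\partial_r\psi^*\partial_\theta\omega),\qquad\Delta\psi^*=\omega-\av\omega.
\end{equation}
The angular modes $\psi^*_k(r)$ are bounded for $|k|\ge2$. The modes $\psi^*_{\pm1}$ vanish for small $r$, because $\psi$ is harmonic near the origin. Averaging \eqref{polar} gives $\partial_t\av\omega=r^{-1}\partial_r\av{\omega\partial_\theta\psi^*}$. Hence
\begin{equation}\label{Om}
\partial_t\Omega=r^{-2}\av{\omega\,\partial_\theta\psi^*},\qquad r\partial_r\Omega=\av\omega-2\Omega.
\end{equation}

Define
\[
v=\frac1t\Big(\Omega(1,r)+\int_1^t\Omega\,ds\Big),\qquad h=\frac1t\Big(\av\omega(1,r)+\int_1^t\av\omega\,ds\Big),\qquad q=\Omega-v,\qquad z=\theta-tv.
\]
By \eqref{Om},
\[
-r\partial_rv=2v-h=:a.
\]
Outside $\RR$ we have $\av\omega=0$ and $\Omega$ is independent of $t$, so $h=q=0$ there. Also $|h|+|r^2v-\kappa/2\pi|\lesssim\|\omega\|_{L^\infty}$. Thus $a\geq v>0$, and $r\mapsto v$ is a decreasing diffeomorphism of $(0,\infty)$. It maps $\RR$ into the fixed interval
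\[
I=\big[\kappa\vartheta_0^2/(16\pi),\,2\kappa/(\pi\vartheta_0^2)\big].
\]
We now regard $r,h,q,a$ as functions of $(t,v)$, and set
\[
F(t,z,v)=\omega,\qquad\phi(t,z,v)=\psi^*,\qquad J=r^2/a,\qquad G=JF.
\]
The functions $F,G,h,q$ vanish for $v\notin I$. Write
\[
\mathcal T=\partial_t+\frac qt\partial_v,\qquad\partial_v^t=\partial_v-t\partial_z,\qquad\{\phi,F\}=\partial_v\phi\,\partial_zF-\partial_z\phi\,\partial_vF.
\]

\begin{proposition}
We have
\begin{align}
\mathcal TF&=J^{-1}\{\phi,F\},&\partial_tG+\partial_v(qG/t)&=\{\phi,F\},\label{eqF}\\
\mathcal Tq&=-q/t+r^{-2}\av{F\partial_z\phi},&\mathcal Th&=(2q-a\partial_vq)/t,\label{eqq}
\end{align}
and
\begin{equation}\label{ell}
\partial_v^t(a\,\partial_v^t\phi)+a^{-1}\partial_z^2\phi=G-\av G.
\end{equation}
\end{proposition}

\begin{proof}
At fixed $r$ we have $\partial_t(tv)=\Omega$ and $\partial_tv=q/t$. So the operators $\partial_t+\Omega\partial_\theta$, $\partial_\theta$ and $r\partial_r$ become $\mathcal T$, $\partial_z$ and $-a\partial_v^t$. This turns \eqref{polar} into \eqref{ell} and the equation for $F$. Since $J=-\partial_v(r^2/2)$ and $\mathcal T(r^2)=0$, we have $\partial_tJ+\partial_v(qJ/t)=0$, which gives the equation for $G$. Finally, in the variables $(t,r)$,
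\[
\partial_tq=\partial_t\Omega-q/t,\qquad t\partial_th=\av\omega-h=2q+r\partial_rq,
\]
and \eqref{eqq} follows from \eqref{Om}.
\end{proof}

\subsection{The weight, the energy, and the bootstrap proposition}
Fix $\lambda\in(0,1]$ and let $L=(2000/\lambda)^2$. For $t>0$ and $n\ge1$ define
\[
d(t,n)=\inf_{l\in\{1,2,\dots\}}\Big|t-\frac nl\Big|,\qquad p(t,n)=\frac{\min(1,n/t)}{L+d(t,n)},\qquad W(t,n)=\int_t^\infty p(s,n)\,ds.
\]
The weight and the dissipation rate are
\begin{equation}\label{weight}
A=\exp\big(\lambda(1+t^{-1/2})\sqrt n+3W\big),\qquad\gamma=\tfrac\lambda2\sqrt n\,t^{-3/2}+p,
\end{equation}
so that
\begin{equation}\label{Adot}
\partial_tA=-(\gamma+2p)A.
\end{equation}
At a frequency $\zeta=(k,\xi)\in\Z\times\R$ these are evaluated at $n=\max(1,|k|,|\xi|)$. We normalize the Fourier transform in $(z,v)$ so that $\wh{fg}=\wh f*\wh g$, and treat functions of $v$ as functions with only the mode $k=0$. Put
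\[
\|f\|=\|A\wh f\|_{L^2(\Z\times\R)},\qquad\|f\|_*=\|\gamma^{1/2}A\wh f\|_{L^2(\Z\times\R)}.
\]
The same notation, without the hat, is used for functions of $\zeta$.

For $k\ne0$ let
\[
D=L|k|+|\xi-kt|,\qquad b=\frac{L+\min(t,n)}D,
\]
and let $b=0$ for $k=0$. Fix a cutoff $\chi\in C_c^\infty(0,\infty)$ of Gevrey class $3/2$ that equals $1$ near $I$, and let $\varphi=\chi\phi$. Define $K,Q,U$ by
\[
\wh K=b\,\wh G,\qquad\wh Q=\sqrt{tn}\,\wh q,\qquad\wh U=tD\,\wh\varphi.
\]
The energy and the dissipation are
\[
\E=\|F\|^2+\|K\|^2+\|Q\|^2+\|h\|^2,\qquad\D=\|F\|_*^2+\|K\|_*^2+\|Q\|_*^2+\|h\|_*^2.
\]

\begin{proposition}\label{boot}
There is $\eps_1=\eps_1(\lambda,\vartheta_0,\kappa)\in(0,1)$ with the following property. Let $\omega$ be a solution on $[1,T]$, supported in $\T\times\RR$ and uniformly of Gevrey class $3/2$. Suppose that $\|\omega\|_{L^\infty}\le\eps_1$ and $\E\le\eps_1^2$ on $[1,T]$. Then on $[1,T]$
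\[
\E(t)+\|U(t)\|^2\lesssim\E(1)\lesssim\|F(1)\|^2,
\]
and $r^2$ agrees on $I$ with a function of norm $\|\cdot\|\lesssim1$. The constants depend only on $\lambda,\vartheta_0,\kappa$.
\end{proposition}

The Gevrey-$3/2$ hypothesis is qualitative. It makes all the norms finite and the energy Lipschitz in time.

\section{Proofs of the main theorems}\label{sec3}

\subsection{Gevrey classes}
For $s>1$ we write $f=O_s(N)$ if $|\partial^\alpha f|\le CNR^{|\alpha|}(|\alpha|!)^s$ for all $\alpha$, with $C,R$ depending only on $\beta_0,\vartheta_0,\kappa$. We say that $f$ is of Gevrey class $s$ if such a bound holds with some constants. We use the following standard facts; see \cite[Chapter 1]{R} and \cite{Y}.

\smallskip
\noindent(G1) If $\|\partial^\alpha f\|_{L^2}\le NR^{|\alpha|}(|\alpha|!)^s$ for all $\alpha$, then $\|e^{c_s|\zeta/R|^{1/s}}\wh f\|_{L^2}\lesssim N$. The same is true with $L^1$ in the hypothesis and $L^\infty$ in the conclusion. Conversely, $\|e^{c|\zeta|^{1/s}}\wh f\|_{L^2}\le N$ implies $f=O_s(N)$, with constants depending on $c$.

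\smallskip
\noindent(G2) Derivatives of an $O_s(N)$ function are $O_s(N)$, and $O_s(N)O_s(N')=O_s(NN')$. If $f=O_s(N)$ and $\nabla g=O_s(1)$, then $f\circ g=O_s(N)$. If $g$ is a function on an interval with $g'=O_s(1)$ and $|g'|\gtrsim1$, then $(g^{-1})'=O_s(1)$.

\subsection{Local regularity}
We use the classical local theory in the following form.

\smallskip
\noindent(L) For $\omega_0\in C_c^\infty(\R^2\setminus\{0\})$, the system \eqref{euler} has a unique smooth local solution. It continues as long as its support stays in a fixed annulus around $P(t)$.

\smallskip
Indeed, after the singular field is cut off near $P(t)$, this is the usual theory of the 2D Euler equation with a smooth drift \cite[Chapter 4]{MB}; see also \cite{MP,LM}. Persistence of Gevrey regularity is also well known (compare \cite{KV}), and we include the argument.

\begin{lemma}\label{persist}
Let $\omega$ be a smooth solution on $[1,T]$, supported in $\T\times\RR$. If $\omega(1)$ is of Gevrey class $3/2$, then so is $\omega(t)$, uniformly on $[1,T]$.
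\end{lemma}

\begin{proof}
Use Cartesian coordinates centered at $P(t)$, and let $x_j(t)=\max_{|\alpha|=j}\|\partial^\alpha\omega\|_{L^\infty}$. On the support of $\omega$, the derivatives of order $j\geq1$ of the transporting field are $\lesssim x_j+C^jj!$. Put $y_j=(x_j+C^jj!)/(j!)^{3/2}$. Differentiating the equation and integrating along trajectories gives
\[
y_j(t)\le y_j(1)+C\int_1^t\sum_{i=1}^j\binom ji^{-1/2}(j+1-i)^{3/2}\,y_i\,y_{j+1-i}\,ds.
\]
Each coefficient in the sum is at most $j$, and $y_1$ is bounded on $[1,T]$. Let $Z_j=j^{-2}(Re^{M(t-1)})^{j-1}$, with $R$ so large that $y_j(1)\le Z_j(1)$ for all $j\ge2$. If $y_i\le Z_i$ for $2\le i<j$, then
\[
y_j(t)\le y_j(1)+C'j\int_1^t(y_j+Z_j)\,ds,
\]
where $C'$ is independent of $j$ and $M$. For $M=4C'$, Gronwall's inequality gives $y_j\le Z_j$. The lemma follows by induction.
\end{proof}

By the Biot--Savart law, \eqref{polar} and (G2), all the functions of Section \ref{sec2} and their time derivatives are then of Gevrey class $3/2$ on compact sets.

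\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{thm2}]
\textbf{Step 1: global bounds.} Let
\[
f(t,z,r)=\omega(t,z+tv(t,r),r),\qquad g(t,z,r)=\psi^*(t,z+tv(t,r),r).
\]
We claim that the solution is global and supported in $\T\times\RR$, and that on $\T\times\RR$
\begin{equation}\label{global}
f=O_2(\eps),\qquad g=O_2(\eps t^{-2}),\qquad\partial_rv=O_2(1),\qquad|\partial_rv|\gtrsim1.
\end{equation}

Suppose first that $\omega_0$ is of Gevrey class $3/2$, with $\|\omega_0\|_{\G^{\beta_0}}\le\eps$ and support in $\T\times[3\vartheta_0/4,4/(3\vartheta_0)]$. Since $v(1,r)=\Omega(1,r)$, facts (G1) and (G2) give $F(1)=O_2(\eps)$. We can therefore fix $\lambda=\lambda(\beta_0,\vartheta_0,\kappa)$ such that $\|e^{3\lambda\sqrt n}\wh F(1)\|_{L^2}\lesssim\eps$. We use two elementary bounds from Lemma \ref{wl} below: $e^{\lambda\sqrt n}\le A\le e^{3\lambda\sqrt n}$, and $t/D\lesssim n$. In particular $\|F(1)\|\lesssim\eps$. Also $\E(1)\lesssim\eps^2$, after decreasing $\lambda$ if necessary, because $G(1)$ and $h(1)=\av{F(1)}$ are $O_2(\eps)$, $q(1)=0$, and $b\le2$ at $t=1$.

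Consider an interval $[1,T]$ on which the support stays in $\T\times\RR$ and $\E\le\eps_1^2$. By Lemma \ref{persist} and Proposition \ref{boot}, $\E+\|U\|^2\lesssim\eps^2$ there. Since $|\wh\varphi|\lesssim nt^{-2}|\wh U|$, we get $F=O_2(\eps)$, $\varphi=O_2(\eps t^{-2})$, and $r^2=O_2(1)$ on $I$. As $|\partial_vr|=r/a\approx1$ on $I$, fact (G2) gives \eqref{global}. By \eqref{polar}, the radial speed of a particle is $|\partial_zg|/r\lesssim\eps t^{-2}$, so the support moves by $O(\eps)$ in $r$. For small $\overline\eps$ both assumptions are strictly improved. The claim follows from (L) and continuity.

For a general datum, convolve in $(\theta,r)$ with a compactly supported approximate identity of Gevrey class $3/2$. This does not increase the $\G^{\beta_0}$ norm. The resulting solutions satisfy \eqref{global} uniformly. By \eqref{polar} and the Arzel\`a--Ascoli theorem, a subsequence converges with all spatial derivatives, locally uniformly in time. The limit is the solution with datum $\omega_0$, and it inherits \eqref{global}.

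\textbf{Step 2: the vorticity.} By \eqref{polar} and \eqref{global},
\begin{equation}\label{eqf}
\partial_tf=r^{-1}(\partial_zg\,\partial_rf-\partial_rg\,\partial_zf)=O_2(\eps^2t^{-2}).
\end{equation}
The profile at the original time $t-1$ is $f(t,\theta-\Omega(1,r),r)$. So (G1) and (G2) give the assertions about $\omega^\sharp$ in (i) and (ii).

Next, $\omega=f(t,\theta-tv,r)$. Applying (G2) in the variables $(\theta,tr)$ gives $|\partial^\alpha\omega|\lesssim\eps(Rt)^{|\alpha|}(|\alpha|!)^2$. By (G1), $\|\omega(t)\|_{\G^{2\beta_1/\sqrt t}}\lesssim\eps$ if $\beta_1$ is small. Continuity at half this radius follows by interpolation with $L^2$.

\textbf{Step 3: the vortex.} The Biot--Savart law gives $P'=\frac1{2\pi}\iint(\sin\theta,-\cos\theta)\,\omega\,d\theta\,dr$. Thus
\[
|P'|\lesssim\Big|\int F_1(t,v)\,\partial_vr\;e^{-itv}\,dv\Big|,
\]
where $F_1$ is the first angular mode of $F$. The amplitude is $O_2(\eps)$ and compactly supported, so $|P'|\lesssim\eps e^{-c\sqrt t}$ by (G1). This proves the assertions about $P$.

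\textbf{Step 4: the velocity.} By \eqref{Om} and \eqref{polar},
\[
\partial_t\av{u_\theta}=r^{-1}\av{\partial_\theta\psi^*\Delta\psi^*}=r^{-2}\partial_r\big(r\av{\partial_\theta\psi^*\partial_r\psi^*}\big)=r^{-2}\partial_r\big(r\av{\partial_zg\,(\partial_rg-t\,\partial_rv\,\partial_zg)}\big).
\]
This function is supported in $\RR$ and is $O_2(\eps^2t^{-3})$. Hence $\av{u_\theta}$ converges, at the stated rate, to
\[
u_\infty=\frac1r\int_0^r\av{\omega^\sharp_\infty}\rho\,d\rho.
\]
This function has the listed properties, and it belongs to $\G^{\beta_1}$ by (G1).

Finally, $\psi-\av\psi=\psi^*+x\cdot\nabla\psi(t,0)$ and $|\nabla\psi(t,0)|=|P'|$. So \eqref{global} and Step 3 give the two pointwise bounds for $r\in\RR$. Outside $\RR$, the mode $\psi_k$, $k\ne0$, equals $\psi_k(r_0)\min(r/r_0,r_0/r)^{|k|}$, where $r_0$ is the nearer endpoint of $\RR$. There $|\nabla(\psi-\av\psi)|\lesssim\sum_k|k||\psi_k(r_0)|\lesssim\eps t^{-2}$.
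\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
A reflection reduces the theorem to $\kappa>0$. By (G1) and (G2), the datum satisfies the hypotheses of Theorem \ref{thm2} in polar coordinates, with norm $\lesssim\eps$. The modes $\omega_k=f_ke^{-iktv}$, $k\neq0$, tend weakly to zero, by \eqref{global} and an integration by parts in $r$. Since $\omega$ is bounded in $L^2$, it converges weakly to $\av{\omega^\sharp_\infty}(|x-P_\infty|)$.
\end{proof}

\subsection{The radius in part (i)}\label{radius}
We justify Remark \ref{rem}; this is not used elsewhere. Suppose that, for some $\beta>0$, all the solutions in Theorem \ref{thm2} remain in $\G^\beta$. Fix a large $t$.

In the frame of the vortex, the difference $w$ of two solutions is transported by the flow of the first, with a source bounded by $C_t|Sw|$. Here $Sw$ is the velocity of $w$ minus its value at the origin, restricted to the annulus, and $S$ is compact on $L^2$. By Gronwall's inequality, $\omega(t)\in L^2$ depends continuously on the datum. Baire's theorem then gives a datum $\omega_0$ near which $\|\omega(t)\|_{\G^\beta}$ is bounded.

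Add $\delta_N\sigma(r)\cos N\theta$ to $\omega_0$, where $\sigma$ is a fixed bump of Gevrey class $3/2$, $\delta_N=\delta e^{-\beta_0\sqrt N}$, and $\delta$ is small. Let $\Xi$ be the inverse flow map at time $t$ for the datum $\omega_0$. Since $\sigma\cos N\theta\rightharpoonup0$, compactness and Gronwall's inequality give
\[
w(t)/\delta_N=(\sigma\cos N\theta)\circ\Xi+o(1)\quad\text{in }L^2,\qquad N\to\infty.
\]
By \eqref{global} and \eqref{eqf}, the flow in the variables $(z,r)$ is within $O(\eps)$ of the identity in $C^1$. Thus $|\partial_r(\theta\circ\Xi)|\ge2ct$ on the support, with $c$ independent of $t$ and $\omega_0$. By nonstationary phase, all but $o(1)$ of the $L^2$ mass of $w(t)/\delta_N$ lies in $|\xi|\ge cNt$. Hence $\|w(t)\|_{\G^\beta}\gtrsim\delta\exp(\beta\sqrt{cNt}-\beta_0\sqrt N)$. This is unbounded in $N$ once $ct\beta^2>\beta_0^2$, a contradiction.

\section{Bounds on products, coefficients, and the stream function}\label{sec4}

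In Sections \ref{sec4} and \ref{sec5} we assume the hypotheses of Proposition \ref{boot}. Constants depend only on $\lambda,\vartheta_0,\kappa$. In a convolution we write $\zeta=\zeta_1+\zeta_2$, a subscript $j$ denotes evaluation at $\zeta_j$, and
\[
m=\min(n_1,n_2).
\]
Note that $n\le n_1+n_2$, $|n-n_1|\le n_2$ and $|n-n_2|\le n_1$. The next lemma, proved in Section \ref{sec6}, contains all that we need about the weight.

\begin{lemma}\label{wl}
Let $t\geq1$.

(i) We have $e^{\lambda\sqrt n}\le A\le e^{3\lambda\sqrt n}$, and
\begin{equation}\label{A}
0\le n\,\partial_nA\lesssim t^{3/2}\gamma A,\qquad A(n_1+n_2)\le A(n_1)A(n_2)e^{-\lambda\sqrt m/10}.
\end{equation}

(ii) We have
\begin{equation}\label{gam}
\gamma(n)\le(1+|n-n'|)^2\gamma(n'),\qquad\sqrt n\,t^{-3/2}\lesssim\gamma(n)\lesssim n^2t^{-3/2},
\end{equation}
and, if $\zeta=\zeta_1+\zeta_2$,
\begin{equation}\label{transfer}
\big(1+\sqrt{n/n_j}\big)\gamma_j\lesssim m^2\gamma,\qquad j=1,2.
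\end{equation}

(iii) If $k\neq0$, then $t/D\le1+b\lesssim n$ and $\partial_tb\le2pb$. Moreover
\begin{equation}\label{orr}
\min\big(1,\sqrt{n/t}\big)\frac{|k|}D+\frac{\sqrt{n/t}+n/t}D\lesssim\gamma.
\end{equation}
\end{lemma}

\subsection{Products and transport}
For functions $f,g$ of $\zeta$ define
\[
(f\star g)(\zeta)=\frac1{A(\zeta)}\int e^{-\lambda\sqrt m/20}\,|Af|(\zeta_1)\,|Ag|(\zeta_2)\,d\zeta_1,
\]
where the integral includes the sum over $k_1$. For functions of $(z,v)$ we apply this to the Fourier transforms. By \eqref{A}, for each fixed $N$,
\begin{equation}\label{poly}
\int m^N|f_1||g_2|\,d\zeta_1\le\int m^N\frac{A(n_1+n_2)}{A(n)}|f_1||g_2|\,d\zeta_1\lesssim f\star g.
\end{equation}
In particular $|\wh{fg}|\lesssim f\star g$. By \eqref{gam}, $\gamma$ is at most $4m^2$ times its value at the higher of the two frequencies. We apply Young's inequality, with the factor of lower frequency in $L^1$, and obtain
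\begin{equation}\label{prod}
\|f\star g\|\lesssim\|f\|\|g\|,\qquad\|f\star g\|_*\lesssim\|f\|_*\|g\|+\|f\|\|g\|_*.
\end{equation}
We also note that $t^{-3/4}\|f\|\lesssim\|f\|_*$. Let $(f,g)$ denote the inner product associated with $\|\cdot\|$.

\begin{lemma}\label{transport}
Let $X$ be a real vector field with $|\wh X|\lesssim\gamma\mathcal X$, and let $f$ be real. Then
\[
|(X\cdot\nabla f,f)|\lesssim\|f\|_*\big(\|\mathcal X\|\|f\|_*+\|\mathcal X\|_*\|f\|\big).
\]
\end{lemma}

\begin{proof}
Up to a constant factor, the inner product equals
\[
\int([A,X\cdot\nabla]f)\,Af\,dz\,dv-\frac12\int(\operatorname{div}X)(Af)^2\,dz\,dv.
\]
By \eqref{gam}, $\|\operatorname{div}X\|_{L^\infty}\lesssim t^{-3/2}\|\mathcal X\|$, so the second term is $\lesssim\|\mathcal X\|\|f\|_*^2$. For the first, we claim that
\[
|A(n)-A(n_2)|\,n_2\,\gamma_1\lesssim m^5A(n_1+n_2)\,\gamma.
\]
If $n_2\le2n_1$, then $n_2\le2m$ and the claim follows from \eqref{transfer}. If $n_2>2n_1$, every $n'$ between $n$ and $n_2$ satisfies $n'\ge n_2/2$ and $|n'-n|\le n_1=m$. The mean value theorem, \eqref{A} and \eqref{gam} then give $|A(n)-A(n_2)|n_2\lesssim m^3t^{3/2}\gamma A(n_1+n_2)$. Since $\gamma_1\lesssim m^2t^{-3/2}$, the claim follows.

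By \eqref{poly}, the Fourier transform of the commutator is $\lesssim\gamma A\,(\mathcal X\star f)$. We conclude by the Cauchy--Schwarz inequality and \eqref{prod}.
\end{proof}

\subsection{The coefficients}
We call $f$ \emph{controlled} if $\|f\|\lesssim\E^{1/2}$ and $\|f\|_*\lesssim\D^{1/2}$. We call $c$ \emph{admissible} if $\|c\|\lesssim1$ and $\|c\|_*\lesssim t^{-3/4}+\|h\|_*$. By \eqref{prod}, products of admissible functions are admissible, and
\begin{equation}\label{adm}
\|c\star f\|\lesssim\|f\|,\qquad\|c\star f\|_*\lesssim\|f\|_*+\|h\|_*\|f\|
\end{equation}
for admissible $c$. In particular $c\star f$ is controlled if $f$ is.

\begin{lemma}\label{coef}
The function $\tilde h=a^{-1}-(2v)^{-1}$ is controlled. Each of $a^{\pm1}$, $r^{\pm2}$, $J^{\pm1}$ agrees on $I$ with a real admissible function. Consequently $G$ is controlled and $\|G\|\lesssim\|F\|$.
\end{lemma}

\begin{proof}
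The fixed functions $\chi$ and $\chi v^{\pm1}$ are admissible, by (G1) and \eqref{gam}. Let $\mathcal S$ be the class of functions $g(v)$ with $\|g\|\lesssim\|h\|$ and $\|g\|_*\lesssim\|h\|_*$. By \eqref{adm}, $\mathcal S$ is stable under multiplication by admissible functions. By \eqref{prod},
\[
\|g^j\|\le C^j\|g\|^j,\qquad\|g^j\|_*\le C^j\|g\|^{j-1}\|g\|_*.
\]
So, for small $\eps_1$, the functions $g/(1-g)$ and $e^{\pm g}-1$ belong to $\mathcal S$ when $g$ does.

Taking $g=\chi h/(2v)$ gives $\tilde h=\frac\chi{2v}\frac g{1-g}\in\mathcal S$. This handles $a=2v-h$ and $a^{-1}$. Next, $\partial_v\log(r^2v)=1/v-2/a=-2\tilde h$, and $r^2v=\kappa/2\pi$ to the right of $I$. Hence on $I$
\[
r^2=\frac\kappa{2\pi v}e^{\ell},\qquad\ell(v)=2\int_v^{v+|I|}\tilde h\,dv'.
\]
Since $|\wh\ell|\le2|I||\wh{\tilde h}|$, we have $\ell\in\mathcal S$. This handles $r^{\pm2}$, and therefore $J^{\pm1}$.
\end{proof}

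\subsection{The stream function}

\begin{lemma}\label{stream}
The function $U$ is controlled.
\end{lemma}

\begin{proof}
\textbf{Step 1: the Green function.} Rewrite \eqref{ell} as
\[
\partial_v^t(2v\,\partial_v^t\phi)+(2v)^{-1}\partial_z^2\phi=g:=G-\av G+\partial_v^t(h\,\partial_v^t\varphi)-\tilde h\,\partial_z^2\varphi.
\]
The function $g$ vanishes for $v\notin I$. For $k\ne0$, the function $e^{-iktv}\phi_k=\psi^*_k$ solves an ODE whose homogeneous solutions are $v^{\pm|k|/2}$. It is bounded if $|k|\ge2$, and it vanishes for large $v$ if $|k|=1$. Therefore
\[
\varphi_k(v)=\int e^{ikt(v-v')}\chi(v)\Gamma_k(v,v')\chi(v')\,g_k(v')\,dv',
\]
where
\[
\Gamma_k(v,v')=-\frac1{2|k|}\min\Big(\frac v{v'},\frac{v'}v\Big)^{|k|/2}+\frac{\mathbf 1_{|k|=1}}2\Big(\frac{v'}v\Big)^{1/2}.
\]
We claim that
\begin{equation}\label{green}
\Big|\iint\chi(v)\Gamma_k(v,v')\chi(v')e^{-i\xi v+i\eta v'}\,dv\,dv'\Big|\lesssim\frac{e^{-c|\xi-\eta|^{2/3}}}{k^2+\eta^2}.
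\end{equation}
Put $v'=v+w$ and $H(v,w)=\chi(v)\Gamma_k(v,v+w)\chi(v+w)$. For $\pm w\ge0$,
\[
\min\Big(\frac v{v'},\frac{v'}v\Big)^{|k|/2}=\exp\Big(-\frac{|kw|}2\int_0^1\frac{ds}{v+sw}\Big)=(1+w/v)^{\mp|k|/2}.
\]
For $v,v+w\in\operatorname{supp}\chi$, this extends holomorphically to a disc of fixed radius about $v$, where its modulus is at most $e^{-c|kw|}$. A derivative in $w$ multiplies it by $\mp|k|/(2v+2w)$. The extra term for $|k|=1$ is analytic. Cauchy's estimates thus give, for $w\ne0$ and $i\le2$,
\[
|\partial_v^j\partial_w^iH|\le C^{j+1}(j!)^{3/2}|k|^{i-1}e^{-c|kw|}.
\]
By (G1), the Fourier transform of $\partial_w^iH$ in $v$, at the frequency $\xi-\eta$, is $\lesssim e^{-c|\xi-\eta|^{2/3}}|k|^{i-1}e^{-c|kw|}$. Integrating in $w$ against $e^{i\eta w}$ gives \eqref{green} with denominator $k^2$. Integrating by parts twice gives it with denominator $\eta^2$, because $H$ is continuous at $w=0$ and the jump of $\partial_wH$ obeys the bound with $i=1$.

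\textbf{Step 2: the estimate.} Use \eqref{green} at $(\xi-kt,\eta-kt)$, and the inequality $D(k,\xi)\le(1+|\xi-\eta|)D(k,\eta)$. With a smaller $c$ we get
\[
|\wh U(k,\xi)|\lesssim\int e^{-c|\xi-\eta|^{2/3}}\,\frac{t|\wh g(k,\eta)|}{D(k,\eta)}\,d\eta.
\]
The function $\mathbf 1_{k=0}e^{-c|\xi|^{2/3}}$ has norms $\|\cdot\|\lesssim1$ and $\|\cdot\|_*\lesssim t^{-3/4}$. So convolution with it is bounded for both norms, by \eqref{prod}. Since $t/D\le1+b$, and the symbols of $\partial_v^t$ and $\partial_z$ are bounded by $D$,
\[
t|\wh g|/D\lesssim|\wh G|+|\wh K|+h\star U+\tilde h\star U.
\]
By \eqref{prod} and Lemma \ref{coef},
\[
\|U\|\lesssim\E^{1/2}+\eps_1\|U\|,\qquad\|U\|_*\lesssim\D^{1/2}+\eps_1\|U\|_*+\D^{1/2}\|U\|.
\]
The lemma follows for small $\eps_1$.
\end{proof}

\section{Bootstrap estimates: proof of Proposition \ref{boot}}\label{sec5}

We show that each $f\in\{F,K,Q,h\}$ solves an equation of the form
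\begin{equation}\label{form}
\partial_tf+X\cdot\nabla f=\mu f+N,\qquad|\wh X|\lesssim\gamma\mathcal X,\qquad|\wh N|\lesssim\gamma\mathcal N.
\end{equation}
Here $\mathcal X$ is controlled, and $\mu$ is a real Fourier multiplier with $\mu\le2p$. Then \eqref{Adot} and Lemma \ref{transport} give
\begin{equation}\label{energy}
\frac12\frac d{dt}\|f\|^2+\|f\|_*^2\le C\E^{1/2}\D+C\|f\|_*\|\mathcal N\|_*.
\end{equation}
For $K,Q,h$ the field is $X=(0,q/t)$. We may take $\mathcal X=|\wh Q|$, because
\begin{equation}\label{q}
n|\wh q|/t=\sqrt n\,t^{-3/2}|\wh Q|\lesssim\gamma|\wh Q|.
\end{equation}
Because of the supports, we may replace $\phi$ by $\varphi$ in \eqref{eqF} and \eqref{eqq}, and each coefficient by the admissible function $c$ given by Lemma \ref{coef}.

\subsection{The vorticity $F$}
Here $\mu=N=0$ and $X=(-c\,\partial_v\varphi,\ q/t+c\,\partial_z\varphi)$. By \eqref{orr},
\[
|\wh{\nabla\varphi}|\lesssim\frac n{tD}|\wh U|\lesssim\gamma|\wh U|.
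\]
By \eqref{transfer} and \eqref{q} we may take $\mathcal X=|\wh Q|+c\star U$, which is controlled by Lemma \ref{stream}.

\subsection{The velocity $K$}
Applying the multiplier $b$ to the equation for $G$ gives \eqref{form}, with $\mu=\partial_tb/b\le2p$ and $N=N_1+N_2$, where
\[
N_1=b\{\varphi,F\},\qquad N_2=\frac qt\partial_v(bG)-b\,\partial_v\Big(\frac qtG\Big).
\]
Only the modes $k\neq0$ occur. The symbol of the bracket satisfies
\[
|\xi_1k_2-k_1\xi_2|=|(\xi_1-k_1t)k-k_1(\xi-kt)|\le|k|D_1+|k_1|D.
\]
Let $\nu=\min(1,\sqrt{n/t})$. Then $b\lesssim t\nu/D$ and $\nu\le(1+\sqrt{n/n_1})\nu_1$. By \eqref{orr} and \eqref{transfer},
\[
|\wh{N_1}|\lesssim\int\nu\Big(\frac{|k|}D+\frac{|k_1|}{D_1}\Big)|\wh U_1||\wh F_2|\,d\zeta_1\lesssim\gamma\,(U\star F).
\]

In $N_2$ we have $k_1=0$, $k_2=k$, and
\[
|\wh{N_2}|\le\int t^{-3/2}n_1^{-1/2}\,|\xi b-\xi_2b_2|\,|\wh Q_1||\wh G_2|\,d\zeta_1.
\]
If $n_2\le2n_1$, we estimate the two terms separately. Since $n\le3n_1$ and $b\lesssim t/D$,
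\[
t^{-3/2}n_1^{-1/2}|\xi|b\lesssim\sqrt{n/t}\big/D\lesssim\gamma,\qquad t^{-3/2}|\xi_2|b_2\lesssim m\gamma b_2.
\]
If $n_2>2n_1$, we use $|\partial_\xi b|\le(1/n+1/D)b$ and \eqref{orr}, which give
\[
|\partial_\xi(\xi b)|\le(2+n/D)b\lesssim t^{3/2}\gamma b.
\]
Between $\xi_2$ and $\xi$, both $b$ and $\gamma$ vary by factors $\lesssim m^2$. Hence $t^{-3/2}|\xi b-\xi_2b_2|\lesssim m^5\gamma b_2$. Altogether we may take
\[
\mathcal N=U\star F+Q\star G+Q\star K.
\]
All the factors are controlled, so $\|\mathcal N\|_*\lesssim\E^{1/2}\D^{1/2}$ by \eqref{prod}.

\subsection{The coordinate functions $Q$ and $h$}
Applying the multiplier $\sqrt{tn}$ to the equation for $q$ gives \eqref{form}, with $\mu=-1/(2t)$ and $N=N_3+N_4$, where
\[
N_3=\Big[\frac qt\partial_v,\sqrt{tn}\Big]q,\qquad N_4=\sqrt{tn}\,\big(c\av{F\partial_z\varphi}\big).
\]
Since $|\sqrt n-\sqrt{n_2}|\le n_1/\sqrt{n_2}$, we get from \eqref{gam} and \eqref{transfer} that
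\[
|\wh{N_3}|\le\int t^{-3/2}\sqrt{n_1}\,|\wh Q_1||\wh Q_2|\,d\zeta_1\lesssim\gamma\,(Q\star Q).
\]
In the average $Y=\av{F\partial_z\varphi}$ we have $|k_1|=|k_2|\le m$. So \eqref{orr} and \eqref{transfer} give
\[
\sqrt{tn}\,|\wh Y|\le\int m\sqrt{n/n_1}\;\frac{\sqrt{n_1/t}}{D_1}\,|\wh U_1||\wh F_2|\,d\zeta_1\lesssim\gamma\,(U\star F).
\]
One more application of \eqref{transfer} gives $|\wh{N_4}|\lesssim\gamma\,\big(c\star(U\star F)\big)$. By \eqref{prod} and \eqref{adm}, again $\|\mathcal N\|_*\lesssim\E^{1/2}\D^{1/2}$.

For $h$ we have $\mu=0$ and $N=(2q-c\,\partial_vq)/t$. By \eqref{q} and \eqref{transfer} we may take $\mathcal N=|\wh Q|+c\star Q$. By \eqref{adm}, $\|\mathcal N\|_*\lesssim\|Q\|_*+\E^{1/2}\D^{1/2}$.

\subsection{Conclusion}
We insert these bounds in \eqref{energy}. For some $C_1\ge1$,
\begin{align*}
\frac12\frac d{dt}\|f\|^2+\|f\|_*^2&\le C\E^{1/2}\D,\qquad f\in\{F,K,Q\},\\
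\frac12\frac d{dt}\|h\|^2+\frac12\|h\|_*^2&\le C_1\|Q\|_*^2+C\E^{1/2}\D.
\end{align*}
Let $\widetilde\E=\|F\|^2+\|K\|^2+\|Q\|^2+\|h\|^2/(2C_1)$. Then
\[
\frac12\frac d{dt}\widetilde\E+\frac{\D}{4C_1}\le C\eps_1\D.
\]
So $\widetilde\E$ is nonincreasing if $\eps_1$ is small, and $\E(t)\lesssim\E(1)$. At $t=1$ we have $q=0$, $h=\av F$ and $b\le2$, so $\E(1)\lesssim\|F(1)\|^2$. The assertions about $U$ and $r^2$ are contained in Lemmas \ref{stream} and \ref{coef}. \qed

\section{The weight: proof of Lemma \ref{wl}}\label{sec6}

\subsection{The function $W$}
We prove that, for $n\ge n'\ge1$,
\begin{equation}\label{W}
W\le7\sqrt{n/L},\qquad0\le n\,\partial_nW\le W+tp,\qquad W(t,n)-W(t,n')\le30\sqrt{(n-n')/L}.
\end{equation}

The interval $[n/(l+1),n/l]$ has length at most $n/l^2$, so it contributes at most $2\log(1+n/(2Ll^2))$ to $W$. For $s\ge n$ we have $L+d(s,n)\ge2\sqrt{L(s-n)}$. Hence
\[
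W\le2\int_0^\infty\log\Big(1+\frac n{2Lx^2}\Big)dx+\int_n^\infty\frac{n\,ds}{2s\sqrt{L(s-n)}}=\Big(\sqrt2+\frac12\Big)\pi\sqrt{n/L}.
\]
This is the first bound. The second follows by differentiating the rescaled formula
\[
W(t,n)=\int_{t/n}^\infty\frac{\min(1,1/\sigma)}{L/n+d(\sigma,1)}\,d\sigma.
\]

For the third, put $y=n-n'$ and integrate the second bound over $x\in[n',n]$. The term $W/x$ contributes at most $14\sqrt{y/L}$. For the other term, choose $l$ with $d(t,x)=|t-x/l|$. Then $|x-lt|\le t$, so $l\le2\max(1,x/t)$ and
\[
\frac tx\,p(t,x)=\frac{\min(1,t/x)}{L+|t-x/l|}\le\frac2{Ll+|x-lt|}.
\]
Each $l$ contributes at most
\[
4\log\Big(1+\frac{\min(y,t)}{Ll}\Big)\le4\sqrt{\frac{\min(y,t)}{Ll}},
\]
and at most $y/t+3$ values of $l$ occur. The total is at most $8\sqrt{\min(y,t)(y/t+3)/L}\le16\sqrt{y/L}$. This proves \eqref{W}.

\subsection{Proof of (i)}
The bounds on $A$ and $\partial_nA$ follow from \eqref{weight} and the first two bounds in \eqref{W}. If $n_2\le n_1$, then $\sqrt{n_1+n_2}-\sqrt{n_1}\le(\sqrt2-1)\sqrt{n_2}$. The third bound in \eqref{W} therefore gives
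\[
\log\frac{A(n_1+n_2)}{A(n_1)}\le\Big(2(\sqrt2-1)\lambda+\frac{90}{\sqrt L}\Big)\sqrt{n_2}\le\frac9{10}\lambda\sqrt{n_2}.
\]
Since $A(n_2)\ge e^{\lambda\sqrt{n_2}}$, we obtain \eqref{A}.

\subsection{Proof of (ii)}
The function $d$ is $1$-Lipschitz in $n$, and $n\le(1+|n-n'|)n'$. This gives the first bound in \eqref{gam}. The upper bound on $\gamma$ follows by taking $n'=1$, since $p(t,1)\le t^{-2}$. The lower bound is part of the definition.

If $n_j=\max(n_1,n_2)$, then $n\le2n_j$ and $|n-n_j|\le m$, so \eqref{transfer} follows from \eqref{gam}. If $n_j=m$, the left side of \eqref{transfer} is $\lesssim\sqrt n\,m^2t^{-3/2}\lesssim m^2\gamma$.

\subsection{Proof of (iii)}
Since $t\le|k|t\le D+n$, we have $t/D\le1+b\lesssim n$. Next,
\[
\frac{|k|}D=\frac1{L+|t-\xi/k|}.
\]
If $\xi/k\ge1$, then $\xi/k=n/|k|$ and $|t-\xi/k|\ge d$. Otherwise $|t-\xi/k|\ge t-1\ge d-1$, because $d\le t$. In both cases $|k|/D\le2/(L+d)$.

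The factor $1/D$ increases only while $t<\xi/k$. Then $t<n$ and its logarithmic derivative is $|k|/D\le1/(L+d)=p$. The numerator of $b$ increases only while $t<n$, with logarithmic derivative $1/(L+t)\le p$. Hence $\partial_tb\le2pb$.

It remains to prove \eqref{orr}. If $n\ge t/2$, then $|k|/D\le4p$. If $n\le t/2$, then $D\ge|k|t/2$, so $\sqrt{n/t}\,|k|/D\le2\sqrt n\,t^{-3/2}$. This bounds the first term, and also the second when $n\le t$. When $n\geq t$, we use $n\le D+|k|t$ to get
\[
\frac n{tD}\le\frac1t+\frac{|k|}D\lesssim\gamma.\qquad\qed
\]

\begin{thebibliography}{99}
\bibitem{LM} C. Lacave, E. Miot, \emph{Uniqueness for the vortex-wave system when the vorticity is constant near the point vortex}, SIAM J. Math. Anal. 41 (2009), 1138--1163.
\end{thebibliography}

\end{document}
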